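# Polariton condensation with dynamical decoherence – the exact threshold and a transition without pair-breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium condensation threshold of a cavity mode coupled to many two-level oscillators, each dephased by a harmonic bath, without the static or Born approximations. For any bath spectrum, inhomogeneous broadening and temperature, an explicit integral gives the critical light–matter coupling to within a factor of two, even if the transition is first order. For a class of baths we prove that the integral is exact and the transition continuous. This class includes Ohmic baths of strength $\alpha\le1/6$ and all baths with Huang–Rhys factor up to $0.61$. We obtain a necessary and sufficient condition for condensation at arbitrarily weak coupling. In a broadened medium every Ohmic bath violates it, so non-pair-breaking decoherence drives a quantum phase transition. For $\alpha\le1/6$ we find its order-parameter exponent and the asymptotic critical temperature. Pair-breaking processes and the laser-like regime are also treated.

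## I. Introduction

Condensates of microcavity polaritons [1] form in a solid, where the excitons are continually dephased by their surroundings. The strength of this dephasing helps to decide whether a cavity shows polariton condensation, laser-like emission or no coherence at all.

The standard model for localised excitons is a set of two-level oscillators coupled to one photon mode [2]. Szymanska, Littlewood and Simons [3] added two kinds of bath. Type 1 (pair-breaking) baths shift both levels together, and type 2 (non-pair-breaking) baths modulate the level spacing. They treated static baths at zero temperature in the self-consistent Born approximation [4]. They found that type 1 processes close the gap and destroy coherence below half filling. Type 2 processes caused no transition, as Anderson's theorem [5] would suggest. A later study reached the same conclusions and left open the phase diagram for baths with a realistic spectrum [6].

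Much subsequent work concerns pumping and decay [7,8], including numerical treatments of vibrational continua [9]. The linear instability of the normal state has been expressed through single-site correlation functions, both for Dicke models [10] and for lattice bosons subject to an orthogonality catastrophe [11]. An instability need not be the phase boundary, however. For a single vibrational mode per site, Ćwik *et al.* [12] found numerically that the equilibrium transition can be first order at strong vibrational coupling, and becomes continuous as that coupling vanishes. To our knowledge there is no bound, for a general bath, on how far the condensate can extend beyond the linear instability.

Here we bound the free energy to all orders in the coherent field. This locates the phase boundary at every temperature, exactly for moderate dephasing and within a universal factor otherwise. It also shows that the protection against type 2 processes found in Ref. [3] fails for dynamical baths, and identifies precisely when it fails. The mechanism is the loss of the Cooper logarithm. A similar loss is known in BCS theories built on a postulated non-Fermi-liquid propagator [13,14]. Here it follows from a microscopic Hamiltonian with no diagrams omitted.

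## II. Model

We take

$$
\begin{aligned}
H={}&\omega_c\psi^\dagger\psi+\sum_{j=1}^N\epsilon_js_j+\frac g{\sqrt N}\sum_j\left(b_j^\dagger a_j\psi+\psi^\dagger a_j^\dagger b_j\right)\\
&+\sum_{jk}\omega_k\,(c_{jk}^\dagger+f_ks_j)(c_{jk}+f_ks_j),
\end{aligned}\tag{1}
$$

with $g>0$ and $s_j=(b_j^\dagger b_j-a_j^\dagger a_j)/2$. Except where type 1 processes are discussed, each site holds one fermion, so $s_j=\pm1/2$. The last term is then, up to a constant, the type 2 coupling of Ref. [3] with each bath mode attached to one site. Shared modes are considered in Section VII.

The transition energies $\epsilon_j$ are drawn independently from a distribution $\nu$ with finite mean. Static type 2 disorder is included in $\nu$.

The bath is specified by $J(\omega)=\sum_k\omega_k^2f_k^2\,\delta(\omega-\omega_k)$. We assume only that its reorganisation energy $\lambda=\int d\omega\,J/\omega$ is finite, and define

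$$
K(t)=\int_0^\infty d\omega\,J(\omega)e^{-\omega t},\qquad
Q(t)=\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}\left(1-e^{-\omega t}\right).\tag{2}
$$

Our sharpest results hold when

$$
t^2K(t)\le\tfrac13\quad\text{for all }t>0.\tag{3}
$$

Three examples show the scope of this condition.

- The Ohmic bath [15], $J=2\alpha\omega e^{-\omega/\Omega}$, has $K=2\alpha/(t+1/\Omega)^2$ and $Q=2\alpha\ln(1+\Omega t)$. It obeys (3) for $\alpha\le1/6$.
- The acoustic spectrum $J=S\omega^3\Omega^{-2}e^{-\omega/\Omega}$ obeys (3) for $S\le8/9$.
- Since $x^2e^{-x}\le4/e^2$, every bath with Huang–Rhys factor $S=\int d\omega\,J/\omega^2\le e^2/12$ obeys (3).

The number of excitations, $\psi^\dagger\psi+\sum_js_j$, is conserved. We fix either its chemical potential $\mu<\omega_c$ or its mean density $\rho\in(-\tfrac12,\tfrac12)$. Write $\xi=\epsilon-\mu$, $\delta=\omega_c-\mu$ and $\beta=1/T$. Without photons the grand potential per site, measured from that of the free bath, is

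$$
\Phi_0(\mu)=-T\int\nu(d\epsilon)\,\ln\left[2\cosh(\beta\xi/2)\right].\tag{4}
$$

The normal-state chemical potential $\mu_0(\rho)$ is the maximiser of $\Phi_0+\mu\rho$, and does not depend on the bath. It is unique for $T>0$. At $T=0$ we assume uniqueness, which holds whenever the support of $\nu$ is an interval or a point.

Let $n_{ph}$ denote any limit point of $\langle\psi^\dagger\psi\rangle/N$ as $N\to\infty$. The system is *condensed* if every $n_{ph}$ is positive, and *normal* if $n_{ph}=0$.

Section III derives the threshold. Section IV applies it to the ground state, and Section V treats the critical behaviour and the gap. Sections VI and VII discuss the laser regime and the range of validity.

## III. Path Integral Formulation

Expand the partition function in powers of $g$. Each term is a non-negative weight for a set of $\beta$-periodic paths $n_j(\tau)=s_j+\frac12\in\{0,1\}$. The Gaussian integral over the baths [15] multiplies this weight by $\prod_je^{-A[n_j]}$, where

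$$
\begin{aligned}
A[n]&=\int d\omega\,\frac{J(\omega)}{\omega^2}\,\min_x\int_0^\beta d\tau\left[\frac{\dot x^2}{\omega}+\omega(x-n)^2\right]\\
&=\frac14\int_0^\beta d\tau\int_{-\infty}^\infty d\tau'\,K(|\tau-\tau'|)\,[n(\tau)-n(\tau')]^2 .
\end{aligned}\tag{5}
$$

The minimum is over periodic $x(\tau)$, and the two forms agree by Fourier transformation.

By the second form, replacing $K$ with $K'$ changes the free energy per site by at most $\frac12\int_0^\infty|K-K'|\,dt$, for every $N$ and $T$. We may therefore define a continuous bath as a limit of finite ones. This limit commutes with $N\to\infty$ and $T\to0$.

### A. Saddle point

Consider one site in a classical field $\Delta\ge0$, and the free energy $W$ that it gains from the field:

$$
\begin{gathered}
h(\Delta)=\xi s+\Delta(b^\dagger a+a^\dagger b)+\sum_k\omega_k(c_k^\dagger+f_ks)(c_k+f_ks),\\
W(\xi,\Delta)=T\ln\frac{{\rm Tr}\,e^{-\beta h(\Delta)}}{{\rm Tr}\,e^{-\beta h(0)}} .
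\end{gathered}\tag{6}
$$

At $T=0$, $W$ is the lowering of the ground-state energy. It is non-negative, even in $\xi$ and Lipschitz in both arguments, and

$$
\Delta-|\xi|/2-\lambda/4-T\ln2\le W\le\Delta .\tag{7}
$$

The lower bound uses a trial state with the dipole aligned with the field and the bath undisplaced. We write $\overline W(\Delta)=\int\nu(d\epsilon)\,W$.

We use the coherent-state inequalities of Ref. [16]. They state that $\mathcal Z_{cl}\le\mathcal Z\le e^{\beta\delta}\mathcal Z_{cl}$, where $\mathcal Z_{cl}$ is obtained by replacing $\psi$ with a complex number $z$ and integrating over $d^2z/\pi$. At fixed $z$ the sites decouple, with $\Delta=g|z|/\sqrt N$. The law of large numbers and Laplace's method, with large $\Delta$ controlled by (7), give almost surely the grand potential per site

$$
\Phi(\mu)=\Phi_0(\mu)-\max_{\Delta\ge0}\left[\overline W(\Delta)-\frac{\delta\,\Delta^2}{g^2}\right].\tag{8}
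$$

Letting $\beta\to\infty$ in the inequalities gives the same formula at $T=0$. Thus $\Phi=\Phi_0$ exactly when $\delta\ge g^2\chi_*$, where

$$
\chi_*=\sup_{\Delta>0}\ \overline W(\Delta)/\Delta^2 .\tag{9}
$$

At fixed density the free energy is $F=\max_{\mu<\omega_c}[\Phi+\mu\rho]$. The bracket is concave. It tends to $-\infty$ as $\mu\to-\infty$ and, by (7), as $\mu\to\omega_c$. The maximum is therefore attained and commutes with $N\to\infty$.

Since $\Phi\le\Phi_0$, $F$ equals its normal value $F_0$ exactly when $\mu_0<\omega_c$ and $\Phi(\mu_0)=\Phi_0(\mu_0)$. This is again the condition $\delta\ge g^2\chi_*$. From now on $\mu$ stands for $\mu_0(\rho)$ when the density is fixed, and $\delta$ may then be negative.

To find the photon number, use the equilibrium state as a trial state at another cavity frequency $\omega'$:

$$
F(\omega')\le F(\omega_c)+(\omega'-\omega_c)\,n_{ph}.\tag{10}
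$$

If $\delta>g^2\chi_*$, then $F=F_0$ near $\omega_c$, and a slightly smaller $\omega'$ gives $n_{ph}=0$. If $\delta<g^2\chi_*$, then $F(\omega_c)<F_0$, while $F(\omega')\to F_0$ as $\omega'\to\infty$ by (7). Hence $n_{ph}>0$. The same argument applies to $\Phi$ at fixed $\mu$.

The phase boundary is thus $\delta=g^2\chi_*$. The difficulty is that the supremum in (9) may lie at a finite field.

### B. Decoupling the paths

Take $\xi\ge0$. The single-site partition function, divided by $e^{\beta\xi/2}$ and by that of the free bath, is $Z=\sum_mz_m\Delta^{2m}$ with $z_0=1+e^{-\beta\xi}$.

A path with $2m$ jumps spends times $l_1,t_1,\dots,l_m,t_m$ alternately in the lower and upper levels. For $m\ge1$,

$$
z_m=\frac\beta m\int\prod_{i=1}^m dl_i\,dt_i\;\delta\Big(\beta-\sum_i(l_i+t_i)\Big)\,e^{-\xi\sum_it_i-A[n]} .\tag{11}
$$

Cut the time circle at the midpoint of every interval, and allow $x$ in (5) to be discontinuous at the cuts. This can only lower the minimum. The device is a form of the chessboard estimate [17].

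Consider a segment of length $l/2$, with $x-n=u$ at one end and the other end free. The minimum action on it is $u^2\tanh(\omega l/2)$. The piece containing a jump between intervals $l$ and $t$ therefore contributes

$$
\min_u\left[u^2\tanh\frac{\omega l}2+(1-u)^2\tanh\frac{\omega t}2\right]=\frac1{\coth(\omega l/2)+\coth(\omega t/2)} .
$$

Define

$$
R(l,t)=\int d\omega\,\frac{J(\omega)}{\omega^2}\,\frac{2}{\coth(\omega l/2)+\coth(\omega t/2)},\qquad Q_L(t)=R(L-t,t).\tag{12}
$$

The function $R$ is symmetric and increasing in each argument, with $R(\infty,t)=Q(t)$. In particular $Q_L\le Q$. Setting $l_{m+1}=l_1$, we have shown that

$$
A[n]\ge\frac12\sum_iR(l_i,t_i)+\frac12\sum_iR(t_i,l_{i+1}).\tag{13}
$$

For $m=1$ this is an equality, because the two pieces are mirror images and join continuously.

Now use $e^{-(X+Y)/2}\le(e^{-X}+e^{-Y})/2$. The two terms give the same integral in (11), namely an $m$-fold convolution:

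$$
z_m\le\frac\beta m\,q^{*m}(\beta),\qquad q(L)=\int_0^Ldt\,e^{-\xi t-Q_L(t)} .\tag{14}
$$

Equality holds for $m=1$. The linear susceptibility is therefore

$$
\chi(\xi)=\frac{z_1}{\beta z_0}=\int_0^{\beta/2}dt\,\frac{\cosh[\xi(\beta/2-t)]}{\cosh(\beta\xi/2)}\,e^{-Q_\beta(t)} .\tag{15}
$$

The ratio of hyperbolic cosines lies between $e^{-\xi t}$ and $2e^{-\xi t}$.

### C. Arbitrary baths

For $t\le L/2$ we have $Q_L(t)\ge R(t,t)\ge Q(t/2)$, because $\tanh y\ge1-e^{-y}$. Also $Q_L(t)=Q_L(L-t)$. Hence, for every $L\le\beta$,

$$
q(L)\le2\int_0^{L/2}dt\,e^{-\xi t-Q(t/2)}\le4\int_0^{\beta/2}du\,e^{-\xi u-Q_\beta(u)}\le4\chi .
$$

Equation (14) then gives $z_m\le(4\beta\chi)^m/m!$. Since $z_0\ge1$, summing the series gives

$$
W(\xi,\Delta)\le4\chi(\xi)\Delta^2 .\tag{16}
$$

### D. Baths obeying condition (3)

For these baths the factor 4 can be removed. From (2) and (12),

$$
\begin{aligned}
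Q(t)-Q_L(t)&=\int d\omega\,\frac{J(\omega)}{\omega^2}\,\frac{4\sinh^2(\omega t/2)}{e^{\omega L}-1}\\
&=\sum_{k\ge1}\int_0^t\!\!\int_0^td\tau\,d\tau'\,K(kL+\tau-\tau')\le-\frac13\sum_{k\ge1}\ln\left(1-\frac y{k^2}\right),
\end{aligned}\tag{17}
$$

where $y=t^2/L^2$.

The product $\prod_{k\ge2}(1-y/k^2)^{-1/3}$ is convex in $y$. It equals 1 at $y=0$ and $2^{1/3}<4/3$ at $y=1$, so it is at most $1+y/3$. Therefore

$$
e^{-Q_L(t)}\le\varphi_t(L)\,e^{-Q(t)},\qquad\varphi_t(L)=(1-y)^{-1/3}(1+y/3).\tag{18}
$$

We set $\varphi_t(L)=0$ for $L\le t$. For $L>t$ this function decreases, and differentiation verifies that

$$
\int_0^L\varphi_t=L\,(1-t^2/L^2)^{2/3}\le\sqrt{L^2-t^2}\le L .\tag{19}
$$

In the convolution $\varphi_t*\varphi_{t'}(L)$ the integration runs over an interval of length $\ell=L-t-t'$. One factor decreases on it and the other increases. By Chebyshev's integral inequality the mean of their product is at most the product of their means, so

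$$
\varphi_t*\varphi_{t'}(L)\le\frac{\sqrt{\ell(\ell+2t)}\,\sqrt{\ell(\ell+2t')}}{\ell}\le\ell+t+t'=L .
$$

Convolve with further factors one at a time, integrating by parts and using $\int_0^u\varphi_t\le u$. This gives

$$
\varphi_{t_1}*\dots*\varphi_{t_m}(L)\le\frac{L^{m-1}}{(m-1)!}\qquad(m\ge2).\tag{20}
$$

The left side vanishes unless $\sum_it_i<L$.

Put $w(t)=e^{-\xi t-Q_\beta(t)}$. Equations (14), (18) and (20), together with $Q\ge Q_\beta$, yield

$$
z_m\le\frac{\beta^m}{m!}\int_{\sum t_i<\beta}\prod_{i=1}^mw(t_i)\,dt_i .
$$

It remains to recover the normalisation $z_0$. Fold each variable onto $u_i=\min(t_i,\beta-t_i)$. We have $w(\beta-u)=\zeta(u)w(u)$, with $\zeta(u)=e^{-\xi(\beta-2u)}\ge z_0-1$.

A preimage of $(u_1,\dots,u_m)$ in the integration region has at most one variable reflected. Reflecting $u_k$ requires $u_k>\sum_{i\ne k}u_i$, which can hold for only one $k$. The total weight of the preimages is therefore $\prod_iw(u_i)$ times at most

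$$
1+\max_i\zeta(u_i)\le z_0^{\,1-m}\prod_i[1+\zeta(u_i)].
$$

By (15), $\int_0^{\beta/2}w\,(1+\zeta)\,du=z_0\chi$. Hence $z_m\le z_0(\beta\chi)^m/m!$.

The inequality is strict for $m\ge3$, since points with every $u_i$ near $\beta/2$ have no preimage. Summing the series, we obtain

$$
W(\xi,\Delta)<\chi(\xi)\Delta^2\qquad\text{for all }\Delta>0 .\tag{21}
$$

### E. Zero temperature

At $T=0$ we put $\chi(\xi)=\int_0^\infty dt\,e^{-|\xi|t-Q(t)}$. When this is finite it is the limit of (15), whose integrand is dominated by $2e^{-|\xi|t-Q(t/2)}$. Thus (16) remains valid.

For a lower bound, start with a finite bath and $\xi\ge0$. Let $H_0$ and $H_1$ be the bath Hamiltonians in the lower and upper levels, and let $|0\rangle$ be the ground state of $H_0$. Then $\langle0|e^{-tH_1}|0\rangle=e^{-Q(t)}$.

The operator $h+\xi/2+W$ is non-negative. Take its expectation in the state with lower component $|0\rangle$ and upper component $-\Delta(H_1+\xi+W)^{-1}|0\rangle$. This gives

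$$
W\ge\Delta^2\int_0^\infty dt\,e^{-|\xi|t-Q(t)}\,e^{-Wt}.\tag{22}
$$

By Fatou's lemma this extends to every bath. In particular $W>0$ for $\Delta>0$.

For an upper bound, let $\hat q(a)$ be the Laplace transform of $q$. If $\Delta^2\hat q(a)<1$, then (14) shows that

$$
\int_0^\infty d\beta\,e^{-a\beta}\,\frac{Z-z_0}{\beta}\le-\ln\left[1-\Delta^2\hat q(a)\right]<\infty .
$$

Since $Z=e^{\beta W+o(\beta)}$, this requires $a\ge W$. By continuity, $\Delta^2\hat q(W)\ge1$.

By (19), the Laplace transform of $\varphi_t$ is at most $a\int_t^\infty Le^{-aL}dL=(1+at)e^{-at}/a$. Under condition (3), Eq. (18) therefore gives

$$
W\le\Delta^2\int_0^\infty dt\,e^{-|\xi|t-Q(t)}\,(1+Wt)\,e^{-Wt}.\tag{23}
$$

Since $(1+x)e^{-x}<1$ for $x>0$, the strict inequality (21) also holds at $T=0$.

### F. The threshold

Average (15) over the transition energies:

$$
\bar\chi=\int\nu(d\epsilon)\int_0^{\beta/2}dt\,\frac{\cosh[(\epsilon-\mu)(\beta/2-t)]}{\cosh[\beta(\epsilon-\mu)/2]}\,e^{-Q_\beta(t)} .\tag{24}
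$$

As $\Delta\to0$ we have $\liminf W/\Delta^2\ge\chi$, by the series for $T>0$ and by (22) for $T=0$. Fatou's lemma gives $\chi_*\ge\bar\chi$. Together with (16) and (21), this proves our main result.

*At every temperature $T\ge0$ and for every distribution $\nu$, the system is condensed if $\omega_c-\mu<g^2\chi_*$ and normal if $\omega_c-\mu>g^2\chi_*$. For every bath,*

$$
\bar\chi\le\chi_*\le4\bar\chi .\tag{25}
$$

*For every bath obeying (3), the exact phase boundary is*

$$
\omega_c-\mu=g^2\bar\chi .\tag{26}
$$

For $\delta>0$ the critical coupling $g_c$ thus always lies between $\frac12\sqrt{\delta/\bar\chi}$ and $\sqrt{\delta/\bar\chi}$.

The transition at (26) is continuous. To see this, suppose that $\bar\chi<\infty$ and put

$$
r=\bar\chi-\delta/g^2,\qquad D(\Delta)=\bar\chi-\overline W(\Delta)/\Delta^2 .
$$

The bracket in (8) is $\Delta^2[r-D(\Delta)]$. For $\Delta>0$ the function $D$ is continuous and positive, and it tends to $\bar\chi$ at infinity. A non-zero maximiser must have $D\le r$, so all maximisers tend to zero as $r\downarrow0$. It follows that $\Phi_0-\Phi$, and hence $F_0-F$, is $o(r)$. Equation (10) with $\omega'=\omega_c-g^2r$ then gives $n_{ph}\to0$.

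## IV. The Ground State

In this section $T=0$ and $\delta>0$.

### A. Type 2 processes

Equation (24) becomes

$$
\bar\chi=\int_0^\infty dt\,e^{-Q(t)}\,\hat\nu(t),\qquad\hat\nu(t)=\int\nu(d\epsilon)\,e^{-|\epsilon-\mu|t}.\tag{27}
$$

Call the medium *broadened* if $\nu$ has a bounded density that is continuous at $\mu$, with value $\nu_0>0$ there. The Gaussian of Ref. [3] is an example. Then $\hat\nu\le1$, and $t\hat\nu(t)\to2\nu_0$ as $t\to\infty$. Equation (25) gives the following criterion, valid for every bath.

*A broadened medium condenses at arbitrarily small $g$ if and only if*

$$
\int_1^\infty\frac{dt}t\,e^{-Q(t)}=\infty .\tag{28}
$$

Static disorder has $Q=0$ and satisfies (28), in agreement with Ref. [3]. So does every bath with a finite Huang–Rhys factor. In contrast, if $J(\omega)\ge c\,\omega$ at small $\omega$ for some $c>0$, then $Q\ge c\ln t-{\rm const}$ and the integral converges. An Ohmic or sub-Ohmic bath, however weak, thus produces a non-zero critical coupling.

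An orthogonality catastrophe, $Q(\infty)=\infty$, is not by itself enough. If $J=b\,\omega/\ln(\Omega/\omega)$ at small $\omega$, then $Q=b\ln\ln(\Omega t)+O(1)$, and $g_c>0$ exactly when $b>1$.

Now fix $g$ and vary the Ohmic strength $\alpha$. The action (5) is proportional to $\alpha$, so $W$ and $\chi_*$ are convex and non-increasing in $\alpha$. By (25) and (27), $\chi_*$ is positive and finite, diverges as $\alpha\to0$, and vanishes as $\alpha\to\infty$. It is therefore continuous and strictly decreasing.

Hence there is a single critical strength $\alpha_c\in(0,\infty)$, with a condensate below it and a normal state above it. Whenever the root of $g^2\bar\chi=\delta$ is at most $1/6$, that root is exactly $\alpha_c$. Since $\alpha\bar\chi\to\nu_0$ as $\alpha\to0$,

$$
\alpha_c=\frac{g^2\nu_0}{\omega_c-\mu}\,[1+o(1)]\qquad(g\to0).\tag{29}
$$

At weak coupling, the condensate is lost once $\alpha$ exceeds the dimensionless pairing strength.

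### B. Type 1 processes

These processes matter only if the fermion number $m_j$ on a site can also be 0 or 2. Couple $m_j-1$ to a static potential $v_j$ and to a local harmonic bath. The $v_j$ are independent of each other and of the $\epsilon_j$. They have a common symmetric density, bounded by $M$, and finite mean modulus.

Since $m_j$ is conserved, the type 1 bath is removed exactly by a displacement. It contributes only to an energy $U$ of the empty and doubly occupied states, in which we also include all other on-site shifts.

The ground energy of a site is the smaller of $-|\xi|/2-W$ and $U-|v_j|$. After averaging over $v_j$, Section III A applies with the corresponding $\Phi_0$ and with $W$ replaced by

$$
W_1=\int_{|\xi|/2}^{|\xi|/2+W}p(y)\,dy,\qquad p(y)={\rm Prob}(|v|<y+U).\tag{30}
$$

Here $p(0)\le p(y)\le p(0)+2My$. Also $W(W+|\xi|)\le\Delta^2$, because equality holds without a bath and $A\ge0$. The threshold $\chi_{*1}=\sup\overline{W}_1/\Delta^2$ therefore obeys

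$$
p(0)\chi_*\le\chi_{*1}\le p(0)\chi_*+M,\tag{31}
$$

where $0\cdot\infty=0$. With both kinds of decoherence present, a broadened medium condenses at arbitrarily small $g$ exactly when (28) holds and $p(0)>0$.

The type 1 theory of Ref. [3] is a special case. Its Born equation $\Sigma=\gamma^2G$ is the equation for the resolvent averaged over a semicircular distribution of $v$ with radius $2\gamma$, at $J=U=0$. In that case $p(y)/y$ is non-increasing, so (30) gives $W_1\le\Delta^2p(|\xi|/2)/|\xi|$, with asymptotic equality as $\Delta\to0$.

For degenerate levels at resonance and $\rho<0$, we have $\xi=\delta$ and $\rho=-p(\xi/2)/2$. The threshold is then $\xi^2=2|\rho|g^2$. Writing $\xi=4\gamma\sin\theta$ gives a closed form for the boundary computed numerically in Ref. [3]:

$$
\gamma_{C2}=\frac{g\sqrt{2|\rho|}}{4\sin\theta},\qquad2\theta+\sin2\theta=2\pi|\rho| .\tag{32}
$$

It tends to $g/4$ as $\rho\to-\frac12$, and diverges as $g/(\pi\sqrt{2|\rho|})$ at half filling.

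## V. Critical Behaviour and the Gap

Consider a broadened medium at fixed $\mu$, with an Ohmic type 2 bath of strength $0<\alpha\le1/6$. Let $g_c$ be the zero-temperature threshold, and put $r=\delta\,(g_c^{-2}-g^{-2})$. We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

### A. Coherent field

Let $W_0=W(0,\Delta)$ at $T=0$. At $\xi=0$ and small $\Delta$, both integrals in (22) and (23) are $\asymp W_0^{2\alpha-1}$. Thus $W_0\asymp\Delta^{1/(1-\alpha)}$, the familiar spin-boson scale [15].

The ground energy $-|\xi|/2-W$ is even and concave in $\xi$, with slope at most $1/2$ in magnitude. Hence

$$
W_0-|\xi|/2\le W\le W_0 .
$$

Using (22) and $\hat\nu(t)\le2\|\nu\|_\infty/t$, we find

$$
D(\Delta)\le2\|\nu\|_\infty\int_0^\infty\frac{dt}t\,(\Omega t)^{-2\alpha}\left(1-e^{-W_0t}\right)={\rm const}\times W_0^{2\alpha}.
$$

For the opposite bound use (23), keeping only $|\xi|\le W_0$ and $1\le W_0t\le2$. In this region $Wt\ge1/2$, so $1-(1+Wt)e^{-Wt}$ is bounded below, as is $e^{-|\xi|t}$. The region has area 2 in the $(\xi,t)$ plane, and $e^{-Q}\asymp W_0^{2\alpha}$ on it. Therefore

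$$
D(\Delta)\asymp W_0^{2\alpha}\asymp\Delta^\kappa,\qquad\kappa=\frac{2\alpha}{1-\alpha}.
$$

Any maximiser of $\Delta^2[r-D]$ is small and has $D<r$, so $\Delta\le{\rm const}\times r^{1/\kappa}$. A trial value proportional to $r^{1/\kappa}$ shows that the maximum is at least ${\rm const}\times r^{1+2/\kappa}$. The maximum is also at most $r\Delta^2$, which gives the matching lower bound on $\Delta$.

Finally, (8) and (10) place $g^2n_{ph}$ between the least and greatest maximising values of $\Delta^2$. As $g\downarrow g_c$ we obtain

$$
\sqrt{n_{ph}}\asymp(g-g_c)^{(1-\alpha)/(2\alpha)},\qquad W_0\asymp(g-g_c)^{1/(2\alpha)} .\tag{33}
$$

The order-parameter exponent varies continuously with $\alpha$ and is at least $5/2$. It differs from the Landau value $1/2$ even though the saddle point is exact.

### B. Critical temperature

Let $\hat\nu_\beta(t)$ be the $\nu$-average of the ratio of hyperbolic cosines in (24). Put $t=\beta u$ and let $\beta\to\infty$. Then

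$$
(\beta\Omega)^{2\alpha}e^{-Q}\to u^{-2\alpha},\qquad e^{Q-Q_\beta}\to\Big(\frac{\pi u}{\sin\pi u}\Big)^{2\alpha},
$$

$$
\beta\hat\nu\to\frac{2\nu_0}u,\qquad\beta\hat\nu_\beta\to\frac{2\pi\nu_0}{\sin\pi u}.
$$

The second limit follows from the sum in (17) and the product formula for the sine.

The first two limits are also upper bounds. In addition, $\beta\hat\nu\le2\|\nu\|_\infty/u$ and

$$
0\le\beta(\hat\nu_\beta-\hat\nu)\le2\|\nu\|_\infty\Big(\frac\pi{\sin\pi u}-\frac1u\Big).
$$

Dominated convergence therefore applies to $(\beta\Omega)^{2\alpha}[\bar\chi(T)-\bar\chi(0)]$. Its limit is

$$
2\nu_0\int_0^{1/2}du\left[\Big(\frac\pi{\sin\pi u}\Big)^{1+2\alpha}-u^{-1-2\alpha}\right]-2\nu_0\int_{1/2}^\infty du\,u^{-1-2\alpha}.
$$

This is the analytic continuation of a beta integral from $\alpha<0$. Evaluating it gives

$$
\bar\chi(T)=\bar\chi(0)-\nu_0\,\frac{\sqrt\pi\,\Gamma(1-\alpha)}{\alpha\,\Gamma(\frac12-\alpha)}\Big(\frac{\pi T}\Omega\Big)^{2\alpha}[1+o(1)].\tag{34}
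$$

By (26), the temperature at which the condensate is first lost on heating is, as $g\downarrow g_c$,

$$
T_c=\frac\Omega\pi\left[\frac{\alpha\,\Gamma(\frac12-\alpha)}{\sqrt\pi\,\Gamma(1-\alpha)}\;\frac{\omega_c-\mu}{\nu_0}\Big(\frac1{g_c^2}-\frac1{g^2}\Big)\right]^{1/(2\alpha)}[1+o(1)].\tag{35}
$$

### C. The gap

Restore the type 1 processes, with $U\ge0$ and $v$ distributed over $[-2\gamma,2\gamma]$. In the saddle-point field $\Delta$, the least energy needed to add or remove a fermion at a singly occupied site is $|\xi|/2+W+U-|v|$. The sum $|\xi|/2+W$ is smallest at $\xi=0$. For any type 2 bath, the gap in the single-particle density of states at $T=0$ is therefore

$$
E_{gap}=\max\{0,\;2W_0+2U-4\gamma\}.\tag{36}
$$

For $J=U=0$ this reduces to the value $2\Delta-4\gamma$ of Ref. [3]. For $U=\gamma=0$ and the Ohmic baths above, (33) and (35) give $E_{gap}\asymp T_c$. Near the transition both are much smaller than $\Delta$.

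## VI. Crossover to Laser

Return to the Hamiltonian (1), with a continuous $\nu$. Let

$$
\rho_*=-\frac12\int\nu(d\epsilon)\tanh\frac{\beta(\epsilon-\omega_c)}2
$$

be the density at which $\mu_0=\omega_c$. For $\rho\ge\rho_*$ we have $\delta\le0$, so the system is condensed for every $g>0$ and every bath. If $\nu$ is symmetric about $\omega_c$, then $\rho_*=0$. The survival of coherence above half filling, found in Ref. [3], thus holds at all temperatures and for all bath spectra.

Now take $\rho>\rho_*$ and let $\alpha\to\infty$. The bound $\chi_*\le4\int_0^\infty e^{-Q(t/2)}dt$ shows that $\chi_*\to0$ uniformly in $\mu$. The potential $\Phi$ then equals $\Phi_0$ except in a shrinking interval below $\omega_c$, and so

$$
F\to\Phi_0(\omega_c)+\omega_c\rho .
$$

Equation (10) gives $n_{ph}\to\rho-\rho_*$. The limit of $F$ does not depend on $g$, so the analogue of (10) for variations of $g$ shows that the dipole energy per site tends to zero.

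A macroscopic photon field therefore remains while its coupling energy to the medium vanishes. Dynamical type 2 decoherence alone is enough to reach this laser-like state.

## VII. Applicability of the Model and the Method

The baths need not be strictly independent. Suppose that the last term of (1) is replaced by

$$
\sum_k\omega_k\Big(c_k^\dagger+\sum_jf_{jk}s_j\Big)\Big(c_k+\sum_jf_{jk}s_j\Big).
$$

Suppose also that the matrix $J_{ij}(\omega)=\sum_k\omega_k^2f_{ik}f_{jk}\,\delta(\omega-\omega_k)$ lies between $J_-(\omega)\delta_{ij}$ and $J_+(\omega)\delta_{ij}$ as a quadratic form.

Each mode contributes a non-negative quadratic form in $\sum_jf_{jk}n_j$ to the action. The total action, and hence the free energy, then lies between those of the two independent-bath models. By the argument following (10), the system is condensed if $\delta<g^2\bar\chi[J_+]$ and normal if $\delta>4g^2\bar\chi[J_-]$. Any Ohmic $J_-$ therefore gives a non-zero threshold in a broadened medium.

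A bath coupled identically to all sites has $J_-=0$, and this conclusion does not apply to it. Reference [3] starts from such a bath but keeps only site-diagonal self-energies, which gives the Born equations of independent static baths.

The results have three further limits.

- They assume thermal equilibrium, and type 1 processes are treated only at $T=0$.
- Outside condition (3) we have the factor-of-two bound on $g_c$ and the exact criterion (28), but not the order of the transition. Some restriction is to be expected in view of the first-order transitions of Ref. [12].
- We do not claim that the constants $1/3$ and 4 are optimal.

## VIII. Summary

We have bounded the free energy of a dephased two-level oscillator by its linear response, for all field strengths and temperatures. This fixes the polariton condensation threshold to within a factor of two for any local harmonic bath. Under condition (3) it gives the exact boundary (26) and proves that the transition is continuous.

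A broadened medium keeps its weak-coupling condensate exactly when the integral (28) diverges. Static disorder and baths with a finite Huang–Rhys factor pass this test, while Ohmic baths fail it. Non-pair-breaking Ohmic decoherence therefore destroys the ground-state condensate below the density $\rho_*$, and drives it towards a laser-like state above that density. For $\alpha\le1/6$ the transition has the critical behaviour (33) and (35).
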